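# Counting singularities of associated inner functions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evdoridou, Fagella, Jarque and Sixsmith proved that the inner function associated to an invariant Fatou component of a hyperbolic entire function $f$ has at most as many singularities as $f$ has tracts. They also proved equality when the singular values lie in a Jordan domain in the Fatou set. We derive the inequality from two short lemmas, which rest on Schwarz reflection, Liouville's theorem and the simple connectivity of the plane. The same lemmas give the count in the equality case. No accesses to infinity, prime ends or landing of curves are used.

## 1. Introduction

Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$. Let $S(f)$ be the closure of its set of critical and finite asymptotic values, so that $f$ is a covering map over $\mathbb C\setminus S(f)$. We write $f\in\mathcal B$ if $S(f)$ is bounded. The function $f$ is *hyperbolic* if
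$$P(f)=\overline{\bigcup_{j\ge0}f^j(S(f))}$$
is a compact subset of $F(f)$.

We say that $f$ *has $n$ tracts* if $\{|f|>R\}$ has $n$ components for all large $R$. For $f\in\mathcal B$ this is the usual number of tracts. That is, it is the number of components of $f^{-1}(\mathbb C\setminus\overline D)$, which is the same for every bounded Jordan domain $D\supset S(f)$.

Let $V\subsetneq\mathbb C$ be a simply connected domain and let $U$ be a component of $f^{-1}(V)$. Then $U$ is simply connected, and
$$f(\partial U)\cap V=\varnothing. \tag{1}$$
Given Riemann maps $\varphi:\mathbb D\to U$ and $\psi:\mathbb D\to V$, the *associated inner function* is
$$h=\psi^{-1}\circ f\circ\varphi .$$
It is indeed inner: $h$ and $\varphi$ have finite radial limits almost everywhere [Po, Chapter 1], and wherever both exist, (1) forces the limit of $h$ to have modulus $1$. A point of $\partial\mathbb D$ is *regular* if $h$ extends holomorphically to a neighbourhood of it, and a *singularity* otherwise.

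A forward invariant Fatou component $U$ is simply connected [Ba] and is a component of $f^{-1}(U)$. In that case one takes $V=U$ and $\psi=\varphi$.

### Known results

The main results of Evdoridou, Fagella, Jarque and Sixsmith are the following. Counts take values in $\{0,1,2,\dots,\infty\}$, so Theorem A has content only when there are finitely many tracts.

**Theorem A** ([EFJS, Theorem 1.5]). *Let $f$ be hyperbolic and let $U$ be an unbounded forward invariant Fatou component. Then the number of singularities of an associated inner function is at most the number of tracts of $f$.*

**Theorem B** ([EFJS, Theorem 1.1]). *Let $f\in\mathcal B$ have finitely many tracts and let $U$ be a forward invariant Fatou component. Suppose that $S(f)\subset D\subset F(f)$ for some Jordan domain $D$. Then the number of singularities of an associated inner function equals the number of tracts of $f$.*

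The original proof of Theorem A uses external addresses and hyperbolic expansion to bound pieces of the Julia set. It then builds curves to infinity that avoid those pieces.

The simplest previous proof known to me is due to Evdoridou, Rempe and Sixsmith [ERS, Theorem 1.2 and Corollary 1.3]. They assume that $S(f)\cap V$ lies in a Jordan domain $D\Subset V$ and that $f:U\to V$ has infinite valence. They show that the singularities of $h$ correspond to the accesses to infinity in $U\cap f^{-1}(D)$, and so are equal in number to the components of $U\setminus f^{-1}(\overline D)$. This gives Theorem A for all $f\in\mathcal B$ with $S(f)\subset F(f)$. Their proof uses:

- Carathéodory's prime end correspondence, to make level curves of $h$ land;
- boundary extension of conformal maps, followed by reflection;
- the F. and M. Riesz theorem;
- a proof that $h^{-1}(\psi^{-1}(D))$ is a Jordan domain.

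### What is new

The contribution of this note is a simpler proof, which gives the following statement directly.

**Theorem 1.** *Let $f$ be a transcendental entire function with $n<\infty$ tracts. Let $V\subsetneq\mathbb C$ be a simply connected domain such that $S(f)\cap V$ is compact. Let $U$ be a component of $f^{-1}(V)$, with associated inner function $h$.*

(a) *The function $h$ has at most $n$ singularities.*

(b) *If $S(f)\subset V$, then $h$ has exactly $n$ singularities.*

As in [ERS], we compare both numbers with the number of components of $\{|h|>r\}$. The simplification is that we never locate the level curves of $h$ or study their ends. On each component, the Schwarz lemma lets us reflect the *inverse* of $\log h$, and this produces an arc of regular points. Since $h$ is inner, these arcs have full measure, so only their endpoints can be singular. This replaces the four items above by a single reflection, and part (a) needs no distinction between finite and infinite valence. We do not reprove the correspondence with accesses obtained in [ERS].

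Reflection is a familiar tool in this setting. Besides [ERS], related arguments with reflection and radial limits appear in the work of Ivrii and Urbański on one-component inner functions [IU, §7], and Jové [Jo, §4] continues inverse branches of inner functions across the circle.

Sections 2–4 prove Theorem 1 and Theorem A. Theorem B also needs the fact that its hypotheses force $S(f)\subset U$. This has nothing to do with inner functions, and is proved in the appendix.

## 2. Each component gives one regular arc

**Lemma 2.** *Let $h$ be an inner function with $h(0)=0$ that is a covering map over $A=\{r<|w|<1\}$, where $0<r<1$. Suppose that $h^{-1}(A)$ has $m<\infty$ components. Then $h$ has either no singularities or exactly $m$.*

*Proof.* The map $t\mapsto e^{it}$ is a universal covering of $A$ by the strip $\Sigma=\{0<\operatorname{Im}t<\log(1/r)\}$. So for each component $W$ of $h^{-1}(A)$ there is a holomorphic covering $g:\Sigma\to W$ with $h(g(t))=e^{it}$. The Schwarz lemma gives
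$$e^{-\operatorname{Im}t}=|h(g(t))|\le|g(t)|<1 .$$
Thus $\log|g(t)|\to0$ as $\operatorname{Im}t\to0$. By the reflection principle, applied to $i\log g$, the map $g$ extends holomorphically across $\mathbb R$. The extension satisfies $|g|<1$ above $\mathbb R$, $|g|=1$ on $\mathbb R$, and $|g|>1$ below $\mathbb R$. In particular $g'\ne0$ on $\mathbb R$, since at a critical point the set $\{|g|<1\}$ would locally consist of at least two sectors.

Hence $I_W=g(\mathbb R)$ is a connected open subset of $\partial\mathbb D$. On a small disc $B$ about any point of $I_W$, there is a branch of $g^{-1}$ that maps $B\cap\mathbb D$ into $\Sigma$. Therefore
$$B\cap\mathbb D\subset W,\qquad h=\exp(i\,g^{-1})\ \text{ on }B\cap\mathbb D .$$
The first relation shows that the sets $I_W$ are pairwise disjoint. The second shows that their points are regular.

Conversely, suppose that $h$ has a radial limit of modulus $1$ at $\zeta$. A final segment of the radius to $\zeta$ lies in a single component $W$. Lift it through the corresponding covering $g$, writing $s\zeta=g(t(s))$. As $s\to1$, the path $e^{it(s)}=h(s\zeta)$ converges to a point of $\partial\mathbb D$. So $t(s)$ converges to some $x\in\mathbb R$, and $\zeta=g(x)\in I_W$.

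Since $h$ is inner, such a radial limit exists at almost every $\zeta$, and by continuity at every regular $\zeta$. So the set of singularities equals $\partial\mathbb D\setminus\bigcup_W I_W$ and has measure zero. If it is non-empty, the sets $I_W$ are $m$ disjoint open arcs of total length $2\pi$, and they omit exactly $m$ points. ∎

## 3. Each component needs its own tract

Assume the hypotheses of Theorem 1. Changing $\psi$ postcomposes $h$ with an automorphism of $\mathbb D$, which does not change its singularities. So we may assume that $h(0)=0$. Choose $r\in(0,1)$ with $S(f)\cap V\subset\psi(\{|w|<r\})$, and put
$$Q=\psi(\{|w|\le r\}),\qquad E=U\cap f^{-1}(Q).$$
Then $h$ is a covering over $A=\{r<|w|<1\}$, and $\varphi$ maps $h^{-1}(A)$ onto $U\setminus E$. The set $E$ contains $\varphi(0)$. It is closed in $\mathbb C$, because $E=\overline U\cap f^{-1}(Q)$ by (1).

**Lemma 3.** *The set $U\setminus E$ has at most $n$ components.*

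*Proof.* For a component $W$ of $U\setminus E$, let $G_W$ be the component of $f^{-1}(\mathbb C\setminus Q)$ that contains it. We show that the sets $G_W$ are distinct, and that $f$ is unbounded on each of them. For large $R$, each $G_W$ then contains its own component of $\{|f|>R\}$, and the lemma follows.

*The sets $G_W$ are distinct.* This is a case of Janiszewski's theorem, and we include the classical proof by continuous logarithms, which goes back to Eilenberg. Fix $W$ and let $1_W$ be its indicator function. Take a continuous $\chi:\mathbb C\to[0,1]$ equal to $0$ on $E$ and to $1$ outside $U$. Since $\partial W\subset E\cup\partial U$,
$$\alpha=\chi\,1_W\ \text{ is continuous on }U,\qquad \beta=(\chi-1)\,1_W\ \text{ is continuous on }\mathbb C\setminus E .$$
So $e^{2\pi i\alpha}=e^{2\pi i\beta}$ is continuous on $\mathbb C$, and equals $e^{2\pi i\theta}$ for some continuous $\theta:\mathbb C\to\mathbb R$. The integer-valued function $\theta-\alpha$ is continuous, hence constant, on $U$. Likewise $\theta-\beta$ is constant on the connected set $G_W\subset\mathbb C\setminus E$. Thus $1_W=\alpha-\beta$ is constant on $U\cap G_W$, which means that $U\cap G_W=W$.

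*The function $f$ is unbounded on $G_W$.* Let $\Phi:\mathbb C\setminus Q\to\{|w|>1\}$ be a conformal map with $\Phi(\infty)=\infty$. Put $u=\log|\Phi\circ f|$ on $G_W$ and $u=0$ elsewhere. Since $f(\partial G_W)\subset Q$, the function $u$ is continuous. It is non-negative, and harmonic where it is positive, so it is subharmonic on $\mathbb C$. It is not constant, since it vanishes on $E$. By Liouville's theorem for subharmonic functions [Ra, §2.3], $u$ is unbounded above. So $f$ is unbounded on $G_W$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 1(a).** By Lemma 3, the set $h^{-1}(A)$ has $m\le n$ components. By Lemma 2, $h$ has at most $m$ singularities. ∎

**Proof of Theorem A.** The set $S(f)$ is a compact subset of $F(f)$, and $U$ is relatively closed in $F(f)$. So $S(f)\cap U$ is compact. Apply Theorem 1(a) with $V=U$. ∎

The same proof applies to every $f\in\mathcal B$ with $S(f)\subset F(f)$, and so also gives [ERS, Corollary 1.3].

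**Proof of Theorem 1(b).** Now $S(f)\subset\operatorname{int}Q$. So $f^{-1}(\mathbb C\setminus Q)$ has $n$ components $T$, and each $f:T\to\mathbb C\setminus Q$ is a covering. The annulus $V\setminus Q$ contains a loop generating the fundamental group of $\mathbb C\setminus Q$. Its preimage $T\cap f^{-1}(V)$ is therefore non-empty and connected.

Thus each $T$ meets exactly one component of $f^{-1}(V)$. Adjoin to each component of $f^{-1}(V)$ the sets $T$ that meet it. This partitions $\mathbb C$ into open sets, so there is only one component, and $U=f^{-1}(V)$.

It follows that $U\setminus E$ has exactly $n$ components, namely the sets $T\cap U$. It also follows, by Picard's theorem, that $h$ takes some value infinitely often. So $h$ is not holomorphic on a neighbourhood of $\overline{\mathbb D}$, and has at least one singularity. By Lemma 2 it has exactly $n$. ∎

**Proof of Theorem B.** The connected set $D$ lies in one Fatou component. By Proposition 4 below, that component is $U$. Apply Theorem 1(b) with $V=U$. ∎

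**Remark.** By the Denjoy–Carleman–Ahlfors theorem, a transcendental entire function of finite order $\rho$ has at most $\max\{1,2\rho\}$ tracts. So $h$ has at most $\max\{1,2\rho\}$ singularities whenever $S(f)\cap V$ is compact, whether or not $f\in\mathcal B$. Since functions in $\mathcal B$ have order at least $1/2$, this contains [EFJS, Corollaries 1.3 and 1.6].

## Appendix. The hypotheses of Theorem B force $S(f)\subset U$

This appendix is not needed for Theorem 1 or Theorem A.

**Proposition 4.** *Let $f\in\mathcal B$, and suppose that $S(f)$ lies in one Fatou component $V$. Then any forward invariant Fatou component $U$ equals $V$.*

In [EFJS, Theorem 1.7] this is deduced from the classification of periodic components. The possibility that $U$ is a Siegel disc while $V$ wanders is not treated explicitly there. It is excluded by a recent theorem of Ye [Ye]. For completeness we give Ye's area argument in the special case needed.

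*Proof.* We use the following standard facts.

- For $f\in\mathcal B$, all Fatou components are simply connected and there are no Baker domains [EL].
- Every periodic component is therefore an attracting basin, a parabolic basin or a Siegel disc. Each cycle of basins meets $S(f)$, and the boundary of a Siegel disc lies in $P(f)$ [Be, Theorems 6 and 7].
- Repelling periodic points are dense in $J(f)$ [Be, Theorem 4].

Suppose that $U\ne V$. Then $U$ is a Siegel disc, so $P(f)\cap J(f)$ contains the infinite set $\partial U$. If $V$ were eventually periodic, compactness of $S(f)\subset V$ would make $P(f)\cap J(f)$ empty or a single parabolic cycle. So the Fatou components $V_k\supset f^k(V)$, $k\ge0$, are distinct.

Put $Y=\bigcup_{k\ge1}V_k$. Each $f:V_k\to V_{k+1}$ is a covering of a simply connected domain. Hence $f$ maps $V\cup Y$ bijectively onto $Y$.

Write $\rho_\Omega$ for the hyperbolic density of a domain $\Omega$, with curvature $-1$. All integrals are with respect to Euclidean area. Fix a closed Jordan disc $K$ with $S(f)\subset K\subset V$. Let $X_1\subset X_2\subset\cdots$ be finite unions of repelling cycles, with $|X_1|\ge2$ and with union dense in $J(f)$. Set
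$$\rho_j=\rho_{\mathbb C\setminus X_j},\qquad \sigma_j=\rho_{\mathbb C\setminus(X_j\cup K)},\qquad u_j=\log(\sigma_j/\rho_j)\ge0 .$$
The map $f$ is a covering over $\mathbb C\setminus(X_j\cup K)$, and the preimage of this set avoids $X_j$. So $\rho_j\le(\sigma_j\circ f)\,|f'|$ on $V\cup Y$, which gives $\int_{V\cup Y}\rho_j^2\le\int_Y\sigma_j^2$. Since $\mathbb C\setminus X_j$ has finite hyperbolic area, we may subtract to get
$$\int_V\rho_j^2\le\int_Y(\sigma_j^2-\rho_j^2)=\int_Y\Delta u_j . \tag{2}$$

We have $\Delta u_j=\sigma_j^2-\rho_j^2\ge0$. Also $u_j$ is bounded near each point of $X_j\cup\{\infty\}$, where both metrics have a cusp. So $u_j$ extends subharmonically to $\widehat{\mathbb C}\setminus K$. Fix a smooth $\eta:\widehat{\mathbb C}\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact subset of $V$. Then $\Delta\eta$ has compact support in $V\setminus K$, and positivity of the distributional Laplacian of $u_j$ gives
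$$\int_Y\Delta u_j\le\int_{V\setminus K} u_j\,\Delta\eta\le\int_{V\setminus K}\log\frac{\rho_{V\setminus K}}{\rho_1}\,|\Delta\eta|=:C<\infty . \tag{3}$$
The constant $C$ does not depend on $j$.

Finally, $\rho_j$ increases to $\rho_V$ on $V$. Indeed, the sequence is increasing and $\rho_j\le\rho_V$. For $z\in V$, take universal coverings $\pi_j:\mathbb D\to\mathbb C\setminus X_j$ with $\pi_j(0)=z$, so that $|\pi_j'(0)|=2/\rho_j(z)\ge2/\rho_V(z)$. By Montel's and Hurwitz's theorems, a subsequence converges to a non-constant holomorphic map that omits $\bigcup_jX_j$. Its image is open, so it misses $J(f)$ and lies in $V$. The Schwarz lemma gives $\lim_j\rho_j(z)\ge\rho_V(z)$.

Now (2), (3) and monotone convergence give $\int_V\rho_V^2\le C$. This is impossible, because $V$ is conformally a disc and so has infinite hyperbolic area. ∎

## References

[Ba] I. N. Baker, *Wandering domains in the iteration of entire functions*, Proc. London Math. Soc. (3) 49 (1984), 563–576.

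[Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[EFJS] V. Evdoridou, N. Fagella, X. Jarque and D. J. Sixsmith, *Singularities of inner functions associated with hyperbolic maps*, J. Math. Anal. Appl. 477 (2019), 536–550; arXiv:1807.07270.

[EL] A. E. Eremenko and M. Yu. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992), 989–1020.

[ERS] V. Evdoridou, L. Rempe and D. J. Sixsmith, *Fatou's associates*, Arnold Math. J. 6 (2020), 459–493; arXiv:2002.03320.

[IU] O. Ivrii and M. Urbański, *Inner functions, composition operators, symbolic dynamics and thermodynamic formalism*, arXiv:2308.16063.

[Jo] A. Jové, *Periodic boundary points for simply connected Fatou components of transcendental maps*, arXiv:2404.11094.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

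[Ye] Z. Ye, *Hyperbolic area of Fatou components and new proofs of no-wandering-domain theorems*, arXiv:2609.23834.
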